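\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}

\title{Odd pretzel knots and the slice-ribbon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd pretzel knot is specified by a list of odd integers, and reordering the list changes the knot by mutations.
We prove that if such a knot is smoothly slice, then some reordering of its list specifies a ribbon knot, and we determine all the lists that occur.
This settles the slice-ribbon conjecture up to mutation for odd pretzel knots, which was previously known for at most five strands.
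The proof applies an idea of Greene, Issa, and McCoy about tree lattices to the unit vectors of a Euclidean overlattice.
\end{abstract}

\maketitle

\section{Introduction}

The {\em odd pretzel knot} $P(a_1,\dots,a_{2k+1})$ is the boundary of the surface made by joining two disks with $2k+1$ parallel bands, where the $i$-th band carries an odd number $a_i$ of signed half-twists.
The $a_i$ are its {\em parameters}, and $2k+1$ is its number of {\em strands}.
Reordering the parameters changes the knot $K$ by a sequence of mutations, and it preserves the signature $\sigma(K)$ and the double branched cover $\Sigma(K)$.

Two parameters $a$ and $-a$ form a {\em cancelling pair}.
If they are cyclically adjacent, then one band move splits off an unknot and deletes the pair.
Hence inserting an adjacent cancelling pair preserves both the concordance class and the property of being ribbon.
Deleting cancelling pairs, adjacent or not, until none remain leaves the {\em reduced list} of $K$, which is well defined up to order.
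We call $K$ {\em paired} if its reduced list has a single entry.

We work in the smooth category.
Our main result is the following.

\begin{thm}
\label{thm:main}
The parameters of a slice odd pretzel knot can be reordered to give a ribbon knot.
\end{thm}

\noindent
We obtain it from a classification.

\begin{thm}
\label{thm:classification}
For an odd pretzel knot $K$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\sigma(K)=0$, and $\Sigma(K)$ bounds a rational homology ball.
\item Up to order and an overall sign, the reduced list of $K$ is
\[
(a), \qquad (1,a,-a-4), \qquad \text{or} \qquad (1,1,1,1,-3,-3,-3),
\]
where $a \ge 1$ is odd.
\item Some reordering of the parameters of $K$ gives a ribbon knot.
\end{enumerate}
\end{thm}

\noindent
The method also applies to connected sums.

\begin{thm}
\label{thm:order}
Let $K$ be an odd pretzel knot with no parameter equal to $\pm 1$.
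If $K$ is not paired, then it has infinite order in the concordance group.
\end{thm}

Fox asked whether every slice knot is ribbon \cite{Fox}.
Theorem~\ref{thm:main} confirms the following weak form of this slice-ribbon conjecture, which Bryant singled out in her study of pretzel knots \cite{Bryant}.

\begin{conj}[Slice implies mutant ribbon]
\label{conj:mutant}
Every slice odd pretzel knot is related to a ribbon knot by mutations.
\end{conj}

With three strands the order of the parameters does not matter.
In that case Greene and Jabuka proved the slice-ribbon conjecture and Theorem~\ref{thm:order} \cite{GreeneJabuka}; the knots with a parameter $\pm1$ are two-bridge and were treated by Lisca \cite{Lisca}.
Miller obtained a topological counterpart \cite{Miller}.
Bryant established Conjecture~\ref{conj:mutant} for five strands \cite{Bryant}, following work of Long \cite{Long}.
For pretzel knots with an even parameter and no parameter $\pm 1$, Lecuona proved the analogous statement for any number of strands, outside an exceptional family \cite{Lecuona}.
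To our knowledge, the odd case has remained open for seven or more strands.

Our topological input is that of \cite{GreeneJabuka} and \cite{Bryant}.
The manifold $\Sigma(K)$ bounds the plumbing on a definite star-shaped tree, whose intersection pairing is a tree lattice $L$.
If $K$ is slice, then $L$ has finite index in the Euclidean lattice $I_n$, and every coset of $L$ meets the cube $\{0,1\}^n$.
Those papers reach a contradiction by counting cosets.
Such a count has no force when the index is small, and in the extreme case of index one the problem becomes an instance of the Neumann-Zagier conjecture.

Greene, Issa, and McCoy recently proved that conjecture \cite{GIM}, extending the star-shaped case due to Issa and McCoy \cite{IssaMcCoy}.
They decompose a vector orthogonally into a component dual to the root and one component $\xi$ for each branch.
They then control each branch by the inequality $|\xi|^2 \ge |\xi \cdot \lambda|$, where $\lambda$ is dual to the vertex of the branch next to the root.
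We apply the same two steps to the unit vectors of $I_n$.
The coefficient of such a vector on the root need not be an integer, but the inequality determines its sign (Lemma~\ref{lem:key}).
As a result, a certain linear form is monotone in every coordinate.
This replaces the count: a few well-chosen cosets suffice, however many strands there are.

Two examples show the role of the hypotheses.

\begin{example}
The embedding in $I_n$ is not enough by itself.
The tree for $P(3,3,-15)$ embeds in $I_6$ with root $e_1+e_4$, legs $(e_2-e_1,e_3-e_2)$ and $(e_5-e_4,e_6-e_5)$, and leaf $-2(e_1+e_2+e_3)+e_4+e_5+e_6$.
This knot has signature zero and is not slice.
\end{example}

\begin{example}
Theorem~\ref{thm:order} fails if parameters $\pm 1$ are allowed.
The figure-eight knot $P(1,1,-3)$ is not paired and has order two.
\end{example}

We do not prove the full slice-ribbon conjecture for odd pretzel knots.
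What remains is to decide which orderings of the lists in Theorem~\ref{thm:classification} are slice.
The order does matter, as twisted Alexander polynomials show in examples \cite{HKL,Long}, and $\Sigma(K)$ cannot detect it.
Our last result, proved by a separate argument, decides the question for generic parameters.

\begin{thm}
\label{thm:generic}
For each $k$ there is a constant $C_k$ with the following property.
Let $K$ be an odd pretzel knot with parameters $b_0, \pm b_1, \dots, \pm b_k$ in some order, and suppose that $|\sum_{j=0}^k \delta_j b_j| > C_k$ for every nonzero $\delta \in \{0,\pm1\}^{k+1}$.
If $K$ is slice, then $K$ is ribbon.
\end{thm}

\subsection*{AI Methodology.}
This paper was written by an AI system, starting from \cite{GIM}.
No step relies on a computer calculation.

\section{Preparation}

Up to a universal sign, the symmetrized Seifert form of the surface defining $P(a_1,\dots,a_{2k+1})$ is the restriction of $\sum a_i y_i^2$ to the hyperplane $\sum y_i=0$.
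It is nondegenerate, and its orthogonal complement is spanned by the vector $(1/a_i)$, of self-pairing $\sum 1/a_i$.
Hence
\[
\pm\sigma(K) = \#\{i \, | \, a_i>0\} - \#\{i \, | \, a_i<0\} - \operatorname{sign} \sum_i \frac1{a_i}.
\]
Call $K$ {\em balanced} if it has $k+1$ positive parameters $p_i$ and $k$ negative parameters $-q_j$, and
\[
\epsilon = \sum_i \frac1{p_i} - \sum_j \frac1{q_j} > 0.
\]
Then $\sigma(K)=0$ if and only if $K$ or its mirror is balanced.

A balanced knot determines a weighted star-shaped tree.
Its root $r$ has weight $k+1$.
For each $i$ there is a {\em leg} $v_{i,1},\dots,v_{i,p_i-1}$ of vertices of weight $2$, numbered outward from $r$; the leg is empty if $p_i=1$.
For each $j$ there is a leaf $u_j$ of weight $q_j$ adjacent to $r$.
In the associated tree lattice, a vertex has self-pairing equal to its weight, adjacent vertices pair to $-1$, and other pairs of vertices are orthogonal.
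This lattice is positive definite because $\epsilon>0$.
Its determinant $\epsilon \prod p_i \prod q_j$ is a sum of $2k+1$ odd terms, so it is odd.
The plumbing on the tree has boundary $\Sigma(K)$, with one orientation convention for all balanced knots \cite{GreeneJabuka,Bryant}.

For the rest of this section and the next, $K_1,\dots,K_N$ are balanced knots such that $\Sigma(K_1 \# \cdots \# K_N)$ bounds a rational homology ball $W$.
Only the case $N=1$ is needed for Theorem~\ref{thm:classification}.
We index the positive and negative parameters of $K_c$ by sets $A_c$ and $B_c$, so that $|A_c|=|B_c|+1$, and we put $A=\bigsqcup A_c$ and $B=\bigsqcup B_c$.
We write $r_c$ and $\epsilon_c$ for the root and the number $\epsilon$ belonging to $K_c$.
Let $L$ be the orthogonal sum of the $N$ tree lattices.
Its rank is $n=\sum_{i \in A} p_i$.

The first lemma is the obstruction of Greene and Jabuka \cite{GreeneJabuka}.

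\begin{lem}
\label{lem:cube}
There is an embedding $L \subset I_n$ such that, in any orthonormal basis of $I_n$, every coset of $L$ meets $\{0,1\}^n$.
\end{lem}

\begin{proof}
Let $X$ be the boundary sum of the plumbings.
By Donaldson's theorem \cite{Donaldson}, the intersection lattice of the closed positive definite manifold $X \cup -W$ is $I_n$.
This gives the embedding.

Let $\xi \in I_n$, and put $\chi = 2\xi-(1,\dots,1)$.
This vector is characteristic, so it represents the first Chern class of a spin$^c$ structure on $X \cup -W$.
The restriction to $\partial X$ extends over $W$, and so its correction term $d$ vanishes \cite{OSgraded}.
In each tree, only the root can have weight smaller than its degree.
For such trees, \cite[Corollary 1.5]{OSplumbed} and the additivity of $d$ give
\[
\min \{ |\chi'|^2 \, | \, \chi' \in \chi+2L \} = n \pm 4d = n.
\]
A minimizer $\chi'$ has odd coordinates, so they all equal $\pm1$.
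Thus $\frac12(\chi'+(1,\dots,1))$ lies in both $\xi+L$ and $\{0,1\}^n$.
\end{proof}

\begin{lem}
\label{lem:normalform}
There is an orthonormal basis $\{e_{i,l} \, | \, i \in A, \ 1 \le l \le p_i\}$ of $I_n$ in which
\[
v_{i,l} = e_{i,l+1}-e_{i,l} \quad \text{and} \quad r_c = \sum_{i \in A_c} e_{i,1}.
\]
\end{lem}

\begin{proof}
The index of $L$ in $I_n$ is odd, since $\det L$ is odd.
Each leg vertex is supported on two coordinates, and adjacent leg vertices share exactly one.
Two orthogonal leg vertices $v,v'$ have equal or disjoint supports.
In the first case $(v+v')/2$ would have order two in $I_n/L$, so the supports are disjoint.
Hence the nonempty legs occupy disjoint blocks of $p_i$ coordinates, and they take the stated form after a choice of signs.

Let $w$ be the sum of the roots and of the $v_{i,l}$ with $l$ even.
Since the $p_i$ and $q_j$ are odd, $w \cdot v \equiv v \cdot v \pmod 2$ for every vertex $v$.
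Since the index is odd, $w$ is characteristic in $I_n$, and so none of its coordinates vanishes.
On the other hand, the weights of the summands of $w$ add up to $n$.
Therefore the supports of the summands partition the coordinates, and all their nonzero entries are $\pm1$.

In particular, the roots are orthogonal to every $e_{i,l}$ with $l \ge 2$.
For $p_i>1$, it follows that $r_c \cdot e_{i,1} = -r_c \cdot v_{i,1}$, which is $1$ if $i \in A_c$ and $0$ otherwise.
As $|r_c|^2=|A_c|$, the root $r_c$ has one further coordinate for each $i \in A_c$ with $p_i=1$.
We label these coordinates $e_{i,1}$, with the appropriate signs.
\end{proof}

Put $E_i = \sum_l e_{i,l}$.
These vectors are pairwise orthogonal, $|E_i|^2=p_i$, and they generate the orthogonal complement $M$ of the legs in $I_n$.
We write elements of $M \otimes \bR$ in coordinates as $y=\sum y_i E_i$, and we put $E_S = \sum_{i \in S} E_i$ for $S \subset A$.
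The leaves $u_j$ lie in $M$.
We write
\[
f_j = -u_j = \sum_{i \in A} x_{ij} E_i, \qquad x_{ij} \in \bZ,
\]
and we let $U \subset M$ be the sublattice with orthogonal basis $\{f_j\}$.
Pairing with the roots gives
\begin{equation}
\label{eq:sum}
\sum_{i \in A_c} x_{ij} =
\begin{cases}
1, & j \in B_c; \\
0, & j \notin B_c.
\end{cases}
\end{equation}

We use Lemma~\ref{lem:cube} only through the following consequence.

\begin{lem}
\label{lem:cover}
For every $s \in \bZ^A$ and $g \in M$, there exist $y \in g+U$ and integers $m_1,\dots,m_N$ such that
\begin{equation}
\label{eq:cover}
p_i y_i \le s_i+m_c \le p_i(y_i+1) \quad \text{for all $c$ and all $i \in A_c$.}
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=\sum s_i e_{i,1}$.
The coset $\xi-g+L$ contains a point of $\{0,1\}^n$.
Up to a combination of leg vertices, this point has the form $\xi-y+\sum m_c r_c$ with $y \in g+U$.
Its pairing with $E_i$ equals $s_i-p_iy_i+m_c$ and lies between $0$ and $p_i$.
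\end{proof}

Finally, we decompose at the roots as in \cite{GIM}.
The component of $r_c$ orthogonal to all other vertices is
\[
\overline r_c = \sum_{i \in A_c} \frac{E_i}{p_i} - \sum_{j \in B_c} \frac{f_j}{q_j}.
\]
By \eqref{eq:sum}, the vectors $\overline r_c$ and $f_j$ form an orthogonal basis of $M \otimes \bR$, and $|\overline r_c|^2=\epsilon_c$.
Define
\[
\phi : M \otimes \bR \longrightarrow \bR^N, \qquad \phi(y) = (y \cdot \overline r_1, \dots, y \cdot \overline r_N).
\]
We write $\phi_i=\phi(E_i)$, with entries $\phi_{ic}$.
The lattice
\[
\overline U = \{ y \in M \, | \, \phi(y)=0 \}
\]
contains $U$ with finite index.
Two sets of indices play a special role:
\[
O = \{ i \in A \, | \, p_i=1 \}, \qquad Z = \{ i \in A \, | \, \phi_i=0 \}.
\]

\section{Proof of the main theorem}

We first show that $\phi$ is monotone.
We then combine this with Lemma~\ref{lem:cover} to prove Theorem~\ref{thm:order}, and last we treat parameters equal to $1$.

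\begin{lem}
\label{lem:key}
Let $i \in A_c$.
If $i \notin Z$, then
\begin{equation}
\label{eq:dominance}
\phi_{ic} > \sum_{c' \ne c} |\phi_{ic'}|.
\end{equation}
If $i \in Z$, then there is a set $J_i \subset B_c$ such that
\begin{equation}
\label{eq:class}
E_i = \sum_{j \in J_i} \frac{p_i}{q_j} \, f_j \quad \text{and} \quad \sum_{j \in J_i} \frac{p_i}{q_j} = 1.
\end{equation}
The sets $J_i$, $i \in Z$, are pairwise disjoint.
\end{lem}

\begin{proof}
The orthogonal decomposition of $E_i$ is
\begin{equation}
\label{eq:decomp}
E_i = \sum_{c'} \frac{\phi_{ic'}}{\epsilon_{c'}} \, \overline r_{c'} + \sum_{j \in B} \frac{p_i x_{ij}}{q_j} \, f_j.
\end{equation}
Taking self-pairings and dividing by $p_i$ gives
\begin{equation}
\label{eq:quadratic}
1 - p_i \sum_{j \in B} \frac{x_{ij}^2}{q_j} = \sum_{c'} \frac{\phi_{ic'}^2}{p_i \, \epsilon_{c'}}.
\end{equation}
The definition of $\overline r_{c'}$ gives
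\begin{equation}
\label{eq:linear}
\phi_{ic'} = \delta_{cc'} - p_i \sum_{j \in B_{c'}} \frac{x_{ij}}{q_j}.
\end{equation}
Every integer $x$ satisfies $x^2 \ge |x|$.
Therefore
\begin{equation}
\label{eq:key}
\phi_{ic} - \sum_{c' \ne c} |\phi_{ic'}|
\ \ge \ 1 - p_i \sum_{j \in B} \frac{|x_{ij}|}{q_j}
\ \ge \ \sum_{c'} \frac{\phi_{ic'}^2}{p_i \, \epsilon_{c'}},
\end{equation}
which proves \eqref{eq:dominance}.

If $\phi_i=0$, then \eqref{eq:quadratic} and \eqref{eq:linear} give $\sum_{j \in B} x_{ij}^2/q_j = \sum_{j \in B_c} x_{ij}/q_j = 1/p_i$.
Hence $x_{ij} \in \{0,1\}$ for $j \in B_c$, and $x_{ij}=0$ otherwise.
Now \eqref{eq:class} follows from \eqref{eq:decomp} with $J_i=\{j \, | \, x_{ij}=1\}$.
Two such sets cannot meet, since the $E_i$ are pairwise orthogonal.
\end{proof}

\noindent
The bound $x^2 \ge |x|$ is the inequality of \cite[Lemma 3.1]{GIM} for a branch with one vertex.
When $N=1$, the coefficient of the unit vector $e_{i,1}$ on the root is $t=\phi_i/(p_i\epsilon)$, and \eqref{eq:key} says that $t \ge t^2$.

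Call $z \in M \otimes \bR$ {\em coherent} if, for each $c$, the coordinates $z_i$ with $i \in A_c$ are all nonnegative or all nonpositive.

\begin{lem}
\label{lem:coherent}
If $z$ is coherent and $\phi(z)=0$, then $z_i=0$ for all $i \notin Z$.
\end{lem}

\begin{proof}
Choose $\varsigma \in \{\pm1\}^N$ with $\varsigma_c z_i \ge 0$ for all $c$ and all $i \in A_c$.
Then
\[
0 = \varsigma \cdot \phi(z) \ge \sum_c \sum_{i \in A_c \setminus Z} |z_i| \Big( \phi_{ic} - \sum_{c' \ne c} |\phi_{ic'}| \Big),
\]
and each factor in parentheses is positive by \eqref{eq:dominance}.
\end{proof}

\begin{lem}
\label{lem:torsion}
Suppose that no $K_c$ is paired.
Then $|A_c \setminus Z| \ge 2$ for all $c$, and every coset of $U$ in $\overline U$ contains a vector $\sum_c \pm E_{S_c}$ with $S_c \subset A_c \cap O \cap Z$.
\end{lem}

\begin{proof}
The sets $J_i$ with $i \in A_c \cap Z$ are disjoint nonempty subsets of $B_c$, so $|A_c \cap Z| \le |B_c|$.
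In the case of equality they are singletons that cover $B_c$, and \eqref{eq:class} shows that $K_c$ is paired.
Thus we can choose distinct indices $i_c,i'_c \in A_c \setminus Z$ for each $c$.

Let $g \in \overline U$.
Apply Lemma~\ref{lem:cover} with $s_{i_c}=0$ and $s_{i'_c}=p_{i'_c}-1$; for the remaining indices take $s_i=0$ if $i \in O$, and $s_i=1$ if $i \notin O$.
Since $p_i \ge 3$ for $i \notin O$, the inequalities \eqref{eq:cover} restrict the part of $y$ supported on $A_c$ as follows.
\begin{itemize}
\item If $m_c \le -1$, it is nonpositive and $y_{i_c} \le -1$.
\item If $m_c = 0$, it equals $-E_S$ with $S \subset O \cup \{i_c\}$.
\item If $m_c = 1$, it equals $E_S$ with $S \subset O \cup \{i'_c\}$.
\item If $m_c \ge 2$, it is nonnegative and $y_{i'_c} \ge 1$.
\end{itemize}
So $y$ is coherent, and it is supported on $Z$ by Lemma~\ref{lem:coherent}.
This excludes the first and last cases, and it forces $S \subset O \cap Z$ in the other two.
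\end{proof}

\begin{lem}
\label{lem:split}
Let $z \in U$ have all coordinates in $\{0,\pm1\}$, and suppose that $z \cdot f_j \ne 0$.
Then one of $\pm f_j$ is obtained from $z$ by replacing some (possibly none) of its coordinates with zero.
In particular, if $\overline U = U$, then $\phi_i \ne \phi_{i'}$ for distinct $i,i' \in A_c \setminus Z$.
\end{lem}

\begin{proof}
Choose $f=\pm f_j$ with $z \cdot f>0$.
This pairing is a multiple of $|f|^2$, so
\[
0 \le f \cdot (z-f) = \sum_i p_i \, \alpha_i (z_i-\alpha_i), \qquad \text{where } f=\sum_i \alpha_i E_i.
\]
No term of the sum is positive, because $|z_i| \le 1$.
Hence $\alpha_i \in \{0,z_i\}$ for all $i$.

If $\overline U=U$ and $\phi_i=\phi_{i'} \ne 0$, then $z=E_i-E_{i'}$ lies in $U$, while $E_i$ and $E_{i'}$ do not.
So $z=\pm f_j$ for some $j$.
When $i$ and $i'$ lie in the same set $A_c$, this contradicts \eqref{eq:sum}.
\end{proof}

\begin{lem}
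\label{lem:nounits}
If $O=\emptyset$, then some $K_c$ is paired.
\end{lem}

\begin{proof}
Suppose that no $K_c$ is paired.
Then $\overline U=U$ by Lemma~\ref{lem:torsion}.

\begin{claim*}
For any choice of indices $i_c \in A_c \setminus Z$, the vectors $\phi_{i_1},\dots,\phi_{i_N}$ form a basis of the group $\phi(M)$.
\end{claim*}

They are linearly independent by Lemma~\ref{lem:coherent}.
So it suffices to show that if $g \in M$ and $\phi(g)=\sum \theta_c \phi_{i_c}$ with $0 \le \theta_c<1$, then every $\theta_c$ vanishes.
Apply Lemma~\ref{lem:cover} with $s_{i_c}=p_{i_c}$ for all $c$, and with $s_i=1$ otherwise.
The part of $y$ supported on $A_c$ is nonpositive if $m_c \le -1$; it is $0$ or $E_{i_c}$ if $m_c=0$; and it is nonnegative with $y_{i_c} \ge 1$ if $m_c \ge 1$.
Hence $y-\sum \theta_c E_{i_c}$ is coherent.
It is killed by $\phi$, so Lemma~\ref{lem:coherent} gives $\theta_c=y_{i_c} \in \bZ$.
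This proves the claim.

Now choose distinct $i_c,i'_c \in A_c \setminus Z$ for each $c$.
Let $D$ be the matrix whose $c$-th column expresses $\phi_{i'_c}-\phi_{i_c}$ in the basis $\phi_{i_1},\dots,\phi_{i_N}$.
Then
\[
h(\tau) = \det \big( I + D \operatorname{diag}(\tau_1,\dots,\tau_N) \big)
\]
is the determinant, in this basis, of the vectors $(1-\tau_c)\phi_{i_c}+\tau_c \phi_{i'_c}$.
It has no zero on $[0,1]^N$ by Lemma~\ref{lem:coherent}, and it equals $\pm1$ at each corner of this cube by the claim.
So it equals $1$ at each corner.
As $h$ is affine in each variable, it is constant.
Its coefficients in positive degree are the principal minors of $D$, and so these all vanish.

By Lemma~\ref{lem:split}, no column of $D$ is zero.
Hence the directed graph with an arc $c \to c'$ for each nonzero entry $D_{c'c}$ contains a directed cycle, possibly a loop.
The vertices of a shortest cycle span no further arcs.
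The corresponding principal minor is then, up to sign, a product of nonzero entries.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that the sum of $N \ge 1$ copies of $K$ is slice.
Then $\sigma(K)=0$, so we may assume that $K$ is balanced.
The double cover of the $4$-ball branched over a slice disk is a rational homology ball, and Lemma~\ref{lem:nounits} shows that $K$ is paired.
\end{proof}

From now on $N=1$.
We rescale $\phi$ by a positive constant so that $\phi(M)=\bZ$.
By Lemma~\ref{lem:key}, the $\phi_i$ are nonnegative integers.
They obey a variant of Greene's changemaker condition \cite{Greene}.

\begin{lem}
\label{lem:gap}
Let $S \subset O$, and let $b \in A \setminus S$ satisfy $\phi_b \le \phi_i$ for all $i \in O \setminus S$.
Then $\phi_b \le 1+\phi(E_S)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cover} to a vector $g$ with $\phi(g)=1+\phi(E_S)$, taking $s_b=p_b$ and $s_i=1$ for $i \ne b$.
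If $m_1 \le -1$, then $y$ is nonpositive, which contradicts $\phi(y)>0$.
If $m_1 \ge 1$, then $y$ is nonnegative and $y_b \ge 1$, so $\phi_b \le \phi(y)$.
If $m_1=0$, then $y=E_{S'}$ with $S' \subset O \cup \{b\}$.
Since $\phi(y)>\phi(E_S)$, the set $S'$ contains some $i \notin S$, and $\phi_b \le \phi_i \le \phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Condition (3) implies (1), because $\sigma(K)$ and $\Sigma(K)$ do not depend on the order of the parameters.

Condition (2) implies (3).
Indeed, $P(a)$ is the unknot.
The knot $P(1,a,-a-4)$ is, up to mirroring, the two-bridge knot with fraction $(a+2)^2/(a+1)$, which is ribbon \cite[Corollary 1.3]{Lisca}.
The knot $P(1,1,1,1,-3,-3,-3)$ is, up to mirroring, the ribbon knot $10_{75}$ \cite[Appendix F]{Kawauchi}.
The remaining parameters can be appended as adjacent cancelling pairs.

Now assume (1).
This condition survives reordering, deleting an adjacent cancelling pair, and mirroring.
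So we may assume that $K$ is balanced and has no cancelling pair.
We may also assume that $k \ge 1$, so that $K$ is not paired.
Then $O \ne \emptyset$ by Lemma~\ref{lem:nounits}, and consequently $q_j \ge 3$ for all $j$.

For $i \in Z$, the coefficients $p_i/q_j$ in \eqref{eq:class} lie strictly between $0$ and $1$ and have odd denominators.
So $E_i$ has order at least $3$ in $\overline U/U$.
Since the $J_i$ are disjoint, these elements generate a direct sum of cyclic groups.
Lemma~\ref{lem:torsion} now gives
\[
3^{|Z|} \le |\overline U/U| \le 2^{|O \cap Z|+1}-1.
\]
This leaves two cases.
In each we name the indices as they arise.

\smallskip
\noindent
{\em Case 1: $Z=\emptyset$ and $\overline U=U$.}
By Lemma~\ref{lem:split}, the $\phi_i$ are distinct positive integers.
Lemma~\ref{lem:gap} with $S=\emptyset$ gives an index $1 \in O$ with $\phi_1=1$.

If $O=\{1\}$, then Lemma~\ref{lem:gap} with $S=O$ shows that $\phi_b \le 2$ for every other index $b$.
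Hence $A=\{1,2\}$ and $\phi_2=2$.

If $|O| \ge 2$, then Lemma~\ref{lem:gap} with $S=\{1\}$ gives an index $2 \in O$ with $\phi_2=2$.
The vector $f=2E_1-E_2 \in U$ has self-pairing $5$.
As all $q_j \ge 3$, it is one of the $\pm f_j$, so its pairing with each element of $U$ is divisible by $5$.
If $A \ne \{1,2\}$, then Lemma~\ref{lem:gap} with $S=\{1,2\}$ gives a third index $b$ with $1 \le \phi_b \le 4$.
But then $E_b-\phi_bE_1 \in U$ pairs with $f$ to $-2\phi_b$, a contradiction.

Either way, $A=\{1,2\}$ and $U$ is generated by $2E_1-E_2$.
So the parameters are $(1,p_2,-p_2-4)$.

\smallskip
\noindent
{\em Case 2: $Z=\{0\} \subset O$, and $\overline U/U$ has order $3$ and is generated by $E_0$.}
Since $3E_0 \in U$, equation \eqref{eq:class} shows that $J_0$ consists of three indices $j$, each with $q_j=3$.
The three vectors $f_j-E_0$ add up to zero.
Each has self-pairing $2$, is orthogonal to $E_0$, and has coordinate sum $0$.
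Therefore they equal
\[
E_1-E_2, \qquad E_2-E_3, \qquad E_3-E_1
\]
for some further indices $1,2,3 \in O$.
In particular, $\phi_1=\phi_2=\phi_3$.
For $j \notin J_0$, the vector $f_j$ is orthogonal to $E_0$ and to these three differences, so $x_{1j}=x_{2j}=x_{3j}$.
It follows that
\begin{equation}
\label{eq:mod3}
y_1+y_2+y_3 \equiv 0 \pmod 3 \quad \text{for all } y \in \overline U = U+\bZ E_0.
\end{equation}
Lemma~\ref{lem:gap} with $S=\{0\}$ gives an index $i$ with $\phi_i=1$.
Applying \eqref{eq:mod3} to $E_1-\phi_1E_i$ shows that $i \in \{1,2,3\}$.
Thus $\phi_1=\phi_2=\phi_3=1$.

Suppose that $A \ne \{0,1,2,3\}$.
Lemma~\ref{lem:gap} with $S=\{0,1,2,3\}$ gives a further index $b$ with $1 \le \phi_b \le 4$, and applying \eqref{eq:mod3} to $E_b-\phi_bE_1$ shows that $\phi_b=3$.
So $z=E_1+E_2+E_3-E_b$ lies in $U+\bZ E_0$.
It is orthogonal to the $f_j$ with $j \in J_0$, and hence it is an integer combination of the others.
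Choose $j \notin J_0$ with $z \cdot f_j \ne 0$.
Since $x_{1j}=x_{2j}=x_{3j}$ and $\phi(f_j)=0$, Lemma~\ref{lem:split} forces $f_j=\pm z$.
But $z$ has coordinate sum $2$, contradicting \eqref{eq:sum}.
So $A=\{0,1,2,3\}$, and the parameters are $(1,1,1,1,-3,-3,-3)$.
\end{proof}

A slice knot satisfies condition (1), so Theorem~\ref{thm:main} follows.

\section{The order of the parameters}

We prove Theorem~\ref{thm:generic} using the von Neumann invariant $\rho(Y,\psi) \in \bR$ of a closed oriented $3$-manifold $Y$ and a homomorphism $\psi$ from $\pi_1(Y)$ to a countable group.
It is the difference between the $L^2$ eta invariant of the associated cover and the eta invariant of $Y$.
We need four properties; see \cite{CochranTeichner}, from which we also take the idea of using the third.
\begin{enumerate}[(i)]
\item It vanishes if $\psi$ is trivial, and it is unchanged when $\psi$ is followed by an injection.
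\item For a compact oriented $4$-manifold with a homomorphism on its fundamental group, the sum of $\rho$ over the boundary components is the difference between the $L^2$-signature and the signature.
\item For fixed $Y$, it is bounded independently of the group and of $\psi$ \cite{CheegerGromov}.
\item It vanishes if $Y$ is zero-surgery on a slice knot, the group is poly-(torsion-free abelian), and $\psi$ extends over the exterior of a slice disk \cite[Theorem 4.2]{COT}.
\end{enumerate}

Let $K=P(a_1,\dots,a_{2k+1})$, write $a_i=2m_i+1$, and read indices modulo $2k+1$.
Let $Y_K$ be zero-surgery on $K$, and let $\eta_i$ be a small loop around the $i$-th band.

\begin{lem}
\label{lem:rho}
There is a constant $C_k \ge 1$, depending only on $k$, with the following property.
Suppose that $\psi : \pi_1(Y_K) \to \Gamma$ has torsion-free target and $\rho(Y_K,\psi)=0$, and let $S=\{i \, | \, \psi(\eta_i) \ne 1\}$.
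Then $|\sum_{i \in S} a_i| \le C_k$.
\end{lem}

\begin{proof}
Let $R_m$ be the circle bundle over the torus with Euler number $m$, and let $\rho_m$ be its invariant for the identity map of $\pi_1(R_m)$.
For $m>0$, the fiberwise $m$-fold cover $R_1 \to R_m$ extends to a cover of disk bundles branched along the zero section.
The $G$-signature theorem \cite{APS} then shows that the eta invariant of $R_1$ differs from $m$ times that of $R_m$ by $\pm(1-m+\frac{m^2-1}3)$, for a pulled-back metric.
The $L^2$ eta invariant of the universal cover is multiplicative in finite covers.
Hence $m\rho_m-\rho_1 = \pm(m-1)(m-2)/3$.
Since $R_{-m}=-R_m$, we conclude that
\begin{equation}
\label{eq:heisenberg}
\rho_m = \pm \frac m3 + O(1) \quad \text{for } m \in \bZ,
\end{equation}
with a sign independent of $m$.

The knot $K$ arises from $K_0=P(1,\dots,1)$ by inserting $m_i$ full twists through each $\eta_i$.
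So $Y_K$ is obtained from the exterior of $\bigcup \eta_i$ in $Y_{K_0}$ by attaching solid tori $V_i$.
The core of $V_i$ is isotopic to $\eta_i$, and its meridian is $\mu_i \pm m_i \eta_i$, where $\mu_i$ is the meridian of $\eta_i$ in $Y_{K_0}$.
Let $Q$ be the product of a once-punctured torus and a circle.
Replace each $V_i$ by a copy $Q_i$ of $Q$, gluing the boundary of the punctured torus to $\mu_i$ and the circle factor to $\eta_i$.
The result is a manifold $Y_0$ that depends only on $k$.
Moreover, $V_i \cup -Q_i$ is $R_{\pm m_i}$, with a sign independent of $i$.

Thicken $Y_0 \sqcup \bigsqcup_i R_{\pm m_i}$, and join the two copies of each $Q_i$ by $Q \times [0,1]$.
This gives a cobordism to $Y_K$.
Since $Q$ has a spine with three $1$-cells, the cobordism can be built with $3(2k+1)$ two-handles, together with handles of other indices.
This number bounds the absolute values of its signature and of its $L^2$-signatures.

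The cobordism is homotopy equivalent to $Y_K$ with each $R_{\pm m_i}$ attached along $V_i$.
Form a group $\Gamma'$ by amalgamating $\Gamma$ with $\pi_1(R_{\pm m_i})$ for each $i \in S$, identifying $\psi(\eta_i)$ with the fiber.
Both elements have infinite order, so all the factors inject into $\Gamma'$.
Then $\psi$ extends over the cobordism with values in $\Gamma'$.
The extension is injective on $\pi_1(R_{\pm m_i})$ for $i \in S$, and we take it to be trivial there for $i \notin S$.
By (i), (ii), and (iii), the sum $\sum_{i \in S} \rho_{m_i}$ is bounded in terms of $k$.
The lemma follows from \eqref{eq:heisenberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $C_k$ from Lemma~\ref{lem:rho}.
The hypothesis implies that the $|b_j|$ are distinct and at least $3$.

Consider the curve on the Seifert surface that runs through bands $i$ and $i+1$.
With suitable conventions, its two pushoffs are homologous in the complement of the surface to $(m_i+1)\eta_i-m_{i+1}\eta_{i+1}$ and $m_i\eta_i-(m_{i+1}+1)\eta_{i+1}$.
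Put
\[
\ell_a(t)=\tfrac12 \big( (a+1)t-(a-1) \big).
\]
Then the rational Alexander module $\cA$ of $K$ has generators $\eta_i$ and relations
\begin{equation}
\label{eq:alexander}
\sum_i \eta_i=0, \qquad \ell_{a_i}(t) \, \eta_i + \ell_{-a_{i+1}}(t) \, \eta_{i+1}=0.
\end{equation}
The $2k+1$ relations on the right add up to $t+1$ times the one on the left.
So, up to units, the Alexander polynomial is
\[
\frac{\prod_i \ell_{a_i} + \prod_i \ell_{-a_i}}{t+1} = \prod_{j=1}^k \ell_{b_j} \ell_{-b_j}.
\]
Its roots are simple.
Thus, for each $a = \pm b_j$ with $j \ge 1$, the $\ell_a$-primary summand $\cA_a$ of $\cA$ is one-dimensional over $\bQ$, and the Blanchfield form pairs it nontrivially with $\cA_{-a}$.

Let $W$ be the exterior of a slice disk, and let $\cB$ be its rational Alexander module, a finitely generated torsion module.
Fix a cancelling pair $a_u=a$, $a_v=-a$.
The Blanchfield form vanishes on the kernel of $\cA \to \cB$ \cite[Theorem 4.4]{COT}.
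After exchanging $u$ and $v$ if necessary, we may therefore assume that $\cA_a$ injects into the $\ell_a$-primary summand $\cB_a$ of $\cB$.
Let $\psi$ be the composite
\[
\pi_1(Y_K) \longrightarrow \pi_1(W) \longrightarrow \cB \rtimes \bZ \longrightarrow \cB_a \rtimes \bZ.
\]
Then $\rho(Y_K,\psi)=0$ by (iv).
Moreover, $\psi(\eta_i) \ne 1$ exactly when the component $z_i$ of $\eta_i$ in $\cA_a$ is nonzero.

On $\cA_a$, the polynomial $\ell_{a_i}$ acts as zero only for $i=u$, and $\ell_{-a_i}$ acts as zero only for $i=v$.
By \eqref{eq:alexander}, the elements $z_{u+1},\dots,z_{v-1}$ vanish, while $z_v,z_{v+1},\dots,z_u$ are nonzero multiples of one another.
The latter do not vanish, since the $z_i$ span $\cA_a$.
Lemma~\ref{lem:rho} gives
\[
|a_v+a_{v+1}+\cdots+a_u| \le C_k.
\]
By hypothesis, this arc of parameters must be a union of cancelling pairs.

Place the parameters on a circle and join each cancelling pair by a chord.
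We have shown that no two chords cross.
Choose a chord with the fewest parameters on the side not containing $b_0$.
That side is empty, so the chord joins an adjacent cancelling pair.
Deleting the pair and repeating reduces $K$ to the unknot $P(b_0)$.
Hence $K$ is ribbon.
\end{proof}

\end{document}
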